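\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{open}{Open Problem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Cyclic configurations with arbitrary cones of expansive motions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An infinitesimal motion of a point set is \emph{expansive} if no distance
decreases. For points in the plane, Rote, Santos and Streinu perturbed the
cone of these motions to a simple polyhedron whose vertices are the pointed
pseudo-triangulations. They asked for an extension to higher dimensions, as
a way of defining pseudo-triangulations there. We show that no such
extension has a combinatorial description.

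In each dimension $d\ge3$, every pointed polyhedral cone is linearly
isomorphic to a face of the expansion cone of a point set with the order
type of the moment curve. Moreover, however the perturbations are chosen,
the graphs at the vertices of the perturbed polyhedron are not determined by
the order type, nor by any other finite list of polynomial sign tests on a
bounded number of points. For the order type in 3-space, the failure starts
at exactly six points.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{History of Expansive Motions}
A planar linkage that moves without decreasing any distance between its
joints cannot run into itself. Connelly, Demaine and Rote~\cite{CDR} used
this to straighten polygonal arcs, and Streinu~\cite{Streinu} found explicit
mechanisms that move in this way: take a pointed pseudo-triangulation and
delete an edge of the convex hull. Here a \emph{pointed pseudo-triangulation}
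is a maximal straight-line graph in which no two edges cross and the edges
at each vertex lie in a half-plane. Both conditions can be tested on four
points at a time, using only the orientations of triples.

Rote, Santos and Streinu~\cite{RSS} showed that these graphs control all
expansive motions of a planar point set in general position. The motions
form a polyhedral cone, with one inequality for each pair of points, and
every extreme ray comes from one of Streinu's mechanisms. Suitable
translations of the inequalities turn the cone into a simple polyhedron, and
the graphs of tight inequalities at its vertices are exactly the pointed
pseudo-triangulations. See~\cite{survey} for a survey.

The cone is defined in every dimension. One of the two main questions
in~\cite[Section~7]{RSS} is how to extend the construction to dimension
three and higher, in the expectation of obtaining a definition of
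higher-dimensional pseudo-triangulations. The closest earlier result we know
is that of Streinu and Whiteley~\cite{SW}. They carry the planar theory to a
hemisphere, and hence to spatial frameworks in which one point is joined to
all the others. A different generalization of pseudo-triangulations, through
locally convex functions, is due to Aurenhammer and Krasser~\cite{AK}.

\subsection{Our Contribution}
A generic translation of the inequalities gives a simple polyhedron in any
dimension. The content of the planar theorem is that, for the right
translation, the vertices can be recognized from the relative positions of a
few points at a time. We take this to be the property that an extension
should have, and in this sense we answer the question in the negative. Our
results do not concern notions, such as that of~\cite{AK}, which are not
derived from the expansion cone.

Section~\ref{sectsix} treats the smallest cases, through the signs of
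self-stresses. For five points in 3-space there is a perturbation whose
vertices depend only on the order type. For six points there need not be one
(Theorem~\ref{theoremsix}). This leaves open the possibility that a few more
predicates would suffice, in the way that the in-sphere test suffices for
Delaunay triangulations.

Sections~\ref{sectlinear} and~\ref{sectface} contain the main construction.
We prove that for $d\ge3$ every pointed polyhedral cone is a face of an
expansion cone in $\R^d$, even if the points have the order type of the
moment curve (Theorem~\ref{theoremuniversal}). In Section~\ref{secttests} we
deduce that no finite list of polynomial predicates describes the vertices
of any family of simple perturbations (Theorem~\ref{theoremtests}).
Section~\ref{sectopen} collects some remaining questions.

Making a linkage compute is an old idea, which goes back to Kempe;
see~\cite{KM}. Other families of polytopes are also known to be
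universal~\cite{RG,DO}. The difficulty here is that every pair of points
contributes an inequality, including the pairs that play no part in the
computation. We satisfy those inequalities by adding a large multiple of one
auxiliary motion. It is adapted from the flex of a bipartite framework on a
quadric, studied by Bolker and Roth~\cite{BR} and Whiteley~\cite{Wbip}.

\subsection{Preliminaries---Expansion cones}
A \emph{configuration} is a list $P=(p_1,\dots,p_n)$ of points that affinely
span $\R^d$. A \emph{motion} $v$ assigns a velocity $v_i\in\R^d$ to each
point. Its \emph{strain} on the pair $ij$ is
\[
 e_{ij}(v)=\langle p_i-p_j,\ v_i-v_j\rangle .
\]
All strains vanish if and only if $v$ is the restriction of an infinitesimal
isometry. We consider motions modulo these \emph{trivial} ones, so that they
form a vector space of dimension
\[
 N=dn-\binom{d+1}{2}.
\]
A motion \emph{preserves} a graph $G$ on the points if its strain is zero on
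every edge of $G$. The \emph{expansion cone} is
\[
 C(P)=\{v : e_{ij}(v)\ge0\text{ for all }i<j\}.
\]
The expansive motions that preserve a given graph form a face of $C(P)$.

It is useful to put $\hat p_i=(1,p_i)$ and to encode $v_i$ by the linear
form $\varphi_i$ on $\R^{d+1}$ with
$\varphi_i(1,p)=\langle p_i-p,v_i\rangle$. Each form that vanishes at
$\hat p_i$ encodes exactly one velocity, and
\begin{equation}\label{eqforms}
 e_{ij}=\varphi_i(\hat p_j)+\varphi_j(\hat p_i).
\end{equation}
The \emph{order type} of $P$ is the list of signs of the determinants
$\det(\hat p_{i_0},\dots,\hat p_{i_d})$.

\subsection{Preliminaries---Perturbations}
Given real numbers $f=(f_{ij})$, let
\[
 C_f(P)=\{v : e_{ij}(v)\ge f_{ij}\text{ for all }i<j\}.
\]
We call $f$ a \emph{simple perturbation} if exactly $N$ inequalities are
tight at each vertex of $C_f(P)$. The tight pairs at a vertex form a graph,
and we write $\T_f(P)$ for the set of these graphs. In this notation, the
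planar theorem of~\cite{RSS} provides a simple perturbation for which
$\T_f(P)$ is the set of pointed pseudo-triangulations.

The set $\T_f(P)$ depends on $f$, but the following parity does not.

\begin{lemma}\label{lemmaparity}
Let $G$ be a graph with $N-1$ edges, and suppose that the motions preserving
$G$ form a line $\R v$. Let $f$ be any simple perturbation.
\begin{enumerate}
\item If $v$ has positive strain on every pair outside $G$, then exactly one
graph of $\T_f(P)$ contains $G$.
\item If $v$ has strains of both signs, then either no graph or exactly two
graphs of $\T_f(P)$ contain $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
The equations $e_{ij}=f_{ij}$, $ij\in G$, are independent and define a line
$\ell$ parallel to $v$. Different vertices have different tight graphs, so
we must count the vertices of the face $\ell\cap C_f(P)$.

In case (1) all the other inequalities hold far out in the direction $v$ and
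fail far out in the direction $-v$. The face is a half-line.

In case (2) the face is bounded. If it is not empty, it has a vertex, where
$N$ independent inequalities are tight and the rest are strict. Releasing
the one tight inequality outside $G$ gives a segment of $\ell\cap C_f(P)$.
So the face is a segment of positive length.
\end{proof}

\subsection{Preliminaries---The moment curve}
Let $\gamma_d(t)=(t,t^2,\dots,t^d)$. A configuration is \emph{cyclic} if it
has the order type of distinct points on this curve. This is an open
condition, and it implies general position.

We pass from dimension three to higher dimensions by coning, as
in~\cite{Wcone,SW}. The following version respects the moment curve. Choose
$t_0$ smaller than the first coordinates of all points of $P$. The
\emph{lift} of a point $(a_1,\dots,a_d)$ is the point $(b_1,\dots,b_{d+1})$
given by
\[
 a_0=b_0=1,\qquad b_{j+1}=t_0b_j+(a_1-t_0)a_j\quad(0\le j\le d).
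\]
This is a polynomial map that takes $\gamma_d(t)$ to $\gamma_{d+1}(t)$. Let
$P^+$ consist of the lifts $p_i^+$ together with the \emph{apex}
$p_0^+=\gamma_{d+1}(t_0)$. Its space of motions has dimension $N+n$.

\begin{lemma}\label{lemmacone}
There is a linear bijection between the motions of $P$ and the motions of
$P^+$ that preserve the $n$ pairs at the apex. It multiplies each strain
$e_{ij}$ by a positive constant.
\end{lemma}

\begin{proof}
The linear map $\pi(b_0,\dots,b_{d+1})=(b_{j+1}-t_0b_j)_{j=0}^d$ has kernel
$\R\hat p_0^+$, and $\pi(\hat p_i^+)=c_i\hat p_i$ with $c_i>0$. Subtract a
translation from a motion of $P^+$ so that the apex is at rest.
By~\eqref{eqforms}, the pair $0i$ has strain zero exactly when $\varphi_i^+$
vanishes on the kernel of $\pi$. This means that
$\varphi_i^+=c_i\,\varphi_i\circ\pi$ for a form $\varphi_i$ with
$\varphi_i(\hat p_i)=0$. Then $e^+_{ij}=c_ic_je_{ij}$. In particular,
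trivial motions correspond to trivial motions.
\end{proof}

\section{Self-stresses on five and six points}\label{sectsix}

Let $d=3$. If $\sum_i\lambda_i\hat p_i=0$, then~\eqref{eqforms} gives
\begin{equation}\label{eqstress}
 \sum_{i<j}\lambda_i\lambda_j\,e_{ij}
 =\sum_i\lambda_i\,\varphi_i\Bigl(\sum_j\lambda_j\hat p_j\Bigr)=0
\end{equation}
for every motion. That is, the products $\lambda_i\lambda_j$ form a
self-stress of the complete graph.

For five points in general position, $\lambda$ is unique up to scale and has
no zero entry. Since $N=9$, equation~\eqref{eqstress} is the only relation
among the ten strains. Choose $f$ with $\sum\lambda_i\lambda_jf_{ij}=-1$. In
the coordinates $e_{ij}-f_{ij}$, the polyhedron $C_f(P)$ is the non-negative
part of a hyperplane, and its vertices lie on the coordinate axes with
$\lambda_i\lambda_j>0$. Thus $f$ is simple, and $\T_f(P)$ consists of the
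graphs $K_5-ij$ with $\lambda_i\lambda_j>0$. This set depends only on the
order type.

With one more point, the sizes of the stresses matter as well as their
signs.

\begin{theorem}\label{theoremsix}
There are two configurations $P,P'$ of six points in general position in
$\R^3$, with the same order type, such that $\T_f(P)\ne\T_{f'}(P')$ for all
simple perturbations $f$ and $f'$.
\end{theorem}

\begin{proof}
Let $(t_1,\dots,t_6)=(-3,-2,-1,1,2,3+\eta)$ with $|\eta|$ small, and put
\[
 \rho(t)=2(t-2)^2-1,\qquad p_i=\frac{(1,\ t_i,\ t_i^3)}{\rho(t_i)} .
\]
The polynomials $\rho,1,t,t^3$ form a basis of the polynomials of degree at
most three. Hence the points are in general position, with an order type
that does not depend on $\eta$. The fifth divided difference of a polynomial
of degree at most four is zero, so for each real $\alpha$ we have the
dependence
\[
 \lambda_i=\kappa_i(\alpha-t_i),\qquad
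 \kappa_i=\frac{\rho(t_i)}{\prod_{j\ne i}(t_i-t_j)} .
\]
The signs of the $\kappa_i$ are $-,+,-,+,+,+$. Put
$g_{ij}(\alpha)=\operatorname{sign}(\kappa_i\kappa_j)(\alpha-t_i)(\alpha-t_j)$.
Then~\eqref{eqstress} becomes the polynomial identity
\begin{equation}\label{eqgale}
 \sum_{i<j}|\kappa_i\kappa_j|\,e_{ij}\,g_{ij}=0 .
\end{equation}
The four polynomials
\begin{align*}
 g_{16}&=-\alpha^2+\eta\alpha+9+3\eta, & g_{25}&=\alpha^2-4,\\
 g_{34}&=-\alpha^2+1, & g_{12}&=-\alpha^2-5\alpha-6
\end{align*}
span a space of dimension three. So the solutions of~\eqref{eqgale} form a
space of dimension $15-3=N$, and each of them is the strain vector of a
motion. Up to scale, the only relation among the four polynomials is
\[
 15\,g_{16}+(40+8\eta)\,g_{25}+(25+5\eta)\,g_{34}+3\eta\,g_{12}=0 .
\]
Let $G$ consist of the other eleven pairs. The motions preserving $G$ form a
line. We are in case (1) of Lemma~\ref{lemmaparity} for $\eta>0$, and in
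case (2) for $\eta<0$. The number of graphs containing $G$ is therefore odd
on one side and even on the other.
\end{proof}

\section{Linear maps computed on the moment curve}\label{sectlinear}

In this section all points lie on $\gamma=\gamma_3$, and we do not ask
motions to be expansive. The aim is a graph with $k$ input pairs and $m+1$
output pairs, such that the output strains are prescribed linear functions
of the input strains.

If $p_i=\gamma(t_i)$, then $t\mapsto\langle p_i-\gamma(t),v_i\rangle$ is an
arbitrary polynomial of degree at most three that vanishes at $t_i$. Write
it as $(t_i-t)\,w_i(t)$. A velocity is thus the same thing as a polynomial
$w_i$ of degree at most two, and
\begin{equation}\label{eqmoment}
 e_{ij}=(t_i-t_j)\bigl(w_i(t_j)-w_j(t_i)\bigr).
\end{equation}
This is a form of the equivalence between rigidity and hyperconnectivity on
the moment curve, due to Crespo Ruiz and Santos~\cite{CS}.

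\subsection{The effect of a single probe}
There are two kinds of points. The \emph{joints} have parameters in
$[-2,2]$, and the \emph{probes} have parameters greater than $2$. All
parameters are distinct. Each probe has a \emph{base} $\tau$, consisting of
four joints. For a motion of the joints, put
\[
 \Delta_\tau=\sum_{j\in\tau}\frac{w_j}{\prod_{i\in\tau\setminus\{j\}}(t_j-t_i)} .
\]
This is a polynomial of degree at most two.

\begin{lemma}\label{lemmaprobe}
Fix the velocities of the joints, and consider a probe with parameter $s$
and base $\tau$. Exactly one velocity of the probe preserves its pairs with
three given joints of $\tau$. The strain on the fourth pair is then
$c\,\Delta_\tau(s)$, where $c\ne0$ depends only on the five parameters.
\end{lemma}

\begin{proof}
By~\eqref{eqmoment}, the polynomial $w$ of the probe must satisfy
$w(t_j)=w_j(s)$ at the three given joints, and this determines it. The third
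divided difference of $w$ at the four parameters of $\tau$ is zero.
Subtracting it from $\Delta_\tau(s)$ leaves a non-zero multiple of
$w_j(s)-w(t_j)$, where $j$ is the fourth joint.
\end{proof}

Thus a probe joined to its whole base imposes the single equation
$\Delta_\tau(s)=0$. Three such probes with the same base force $\Delta_\tau$
to vanish identically.

\subsection{A rigid ground}
Four of the joints, the \emph{anchors}, have parameters
$-2,-\frac12,\frac12,2$. Let $L$ be the pair of the first two, $M$ the pair
of the middle two, and $R$ the pair of the last two. Put
\[
 h_L(t)=(t+2)(t+\tfrac12),\qquad h_R(t)=(t-\tfrac12)(t-2).
\]
The other joints have parameters in $(-\frac12,\frac12)$, and are divided
into blocks $x'',x',x$ of three consecutive joints. We call $x$ a
\emph{register} and $x'',x'$ its \emph{supports}. The anchors and the
supports make up the \emph{ground}.

We place three probes on the base $L\cup R$. For each register $x$ we place
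three on $L\cup\{x'',x'\}$ and three on $R\cup\{x'',x'\}$. These are the
\emph{grounding probes}.

\begin{lemma}\label{lemmaground}
A motion that preserves $L$, $M$, $R$ and all pairs between a grounding
probe and its base is trivial on the ground.
\end{lemma}

\begin{proof}
We have $\Delta_\tau=0$ for the base $\tau$ of every grounding probe. Let
$W(t,s)$ be the polynomial of degree at most two in each variable with
$W(t_j,\cdot)=w_j$ at three of the anchors. The differences
$\tilde w_j=w_j-W(t_j,\cdot)$ satisfy the same equations $\Delta_\tau=0$.
The equation for $L\cup R$ shows that $\tilde w_j=0$ at the fourth anchor as
well. For two supports with parameters $t''<t'$, the equations now read
\[
 \frac{\tilde w_{x''}}{h_L(t'')}=\frac{\tilde w_{x'}}{h_L(t')},\qquad
 \frac{\tilde w_{x''}}{h_R(t'')}=\frac{\tilde w_{x'}}{h_R(t')} .
\]
On $(-\frac12,\frac12)$ both $h_L$ and $h_R$ are positive, the first
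increasing and the second decreasing. So the two equations are independent,
and $\tilde w_{x''}=\tilde w_{x'}=0$.

The strain between ground joints with parameters $t$ and $s$ is therefore
\[
 (t-s)\bigl(W(t,s)-W(s,t)\bigr)=(t-s)^2\bigl(c_0+c_1(t+s)+c_2ts\bigr)
\]
for certain constants $c_0,c_1,c_2$. The pairs $L$ and $R$ give
$c_0\mp\frac52c_1+c_2=0$, and $M$ gives $c_0-\frac14c_2=0$. All three
constants vanish.
\end{proof}

We may represent such a motion, uniquely, with the ground at rest.
Lemma~\ref{lemmaprobe} then gives three ways of acting on the registers.
\begin{enumerate}
\item A \emph{zero} of $x$ is a probe joined to the base $L\cup\{x',x\}$. If
its parameter is $s$, it imposes $w_x(s)=0$.
\item A \emph{link} between $x$ and $y$ is a probe joined to the base
$\{x',x,y',y\}$. It imposes $w_y(s)=c\,w_x(s)$, where $c\ne0$ depends only
on the joints.
\item A \emph{reader} of $x$ is a probe with base $L\cup\{x',x\}$ that is
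joined only to the three ground joints. The strain between it and $x$ is a
non-zero multiple of $w_x(s)$.
\end{enumerate}
Every base we have used is the union of two disjoint pairs of consecutive
joints. Hence, as in Gale's evenness condition,
\begin{equation}\label{eqeven}
 \prod_{i\in\tau}(t_j-t_i)>0\qquad
 \text{for every base $\tau$ and every joint $j\notin\tau$.}
\end{equation}

\subsection{Prescribing a matrix}
Fix $k,m\ge1$. For $1\le i\le k$ and $0\le l\le m$ we take registers $x_i$,
$y_{li}$ and $z_{li}$, in total $V=k(2m+3)$ of them. They hold the inputs,
their multiples, and the partial sums. We add the following probes:
\begin{itemize}
\item for $x_i$, two zeros;
\item for $y_{li}$, two zeros and a link with $x_i$;
\item for $z_{li}$, one zero, a link with $y_{li}$, and a link with
$z_{l,i-1}$, the last being replaced by a second zero when $i=1$;
\item for $z_{lk}$, also a reader.
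\end{itemize}
Let $H$ be the graph formed by $L$, $R$ and all the edges that join probes
to joints. The \emph{input pair} $\iota_i$ consists of $x_i$ and the anchor
at $-2$. The \emph{output pair} $o_l$ consists of $z_{lk}$ and its reader.
These pairs and $M$ are not in $H$.

There are $3V+4$ joints, $m+1$ readers and $9V+3-k$ other probes, so
$n=O(km)$. Each reader has three edges and each other probe has four. A
comparison with $N=3n-6$ gives
\begin{equation}\label{eqcount}
 |H|=N-k-1 .
\end{equation}

One zero of each $y_{li}$ will be adjustable. Give all other probes distinct
integer parameters, at least $3$. Let $\sigma_{li}$ be the parameter of the
link between $x_i$ and $y_{li}$, and $s_{li}$ that of the link between
$y_{li}$ and $z_{li}$. The adjustable zero gets the parameter
\[
 s_{li}+\theta_{li},\qquad 0<|\theta_{li}|<\tfrac12 .
\]

\begin{lemma}\label{lemmamatrix}
For each $\xi\in\R^k$ there is exactly one motion $v(\xi)$ that preserves
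$H\cup\{M\}$ and has strain $\xi_i$ on $\iota_i$ for all $i$. Its strain on
$o_l$ is $\sum_i a_{li}\xi_i$, where
\begin{equation}\label{eqentry}
 a_{li}=c_{li}\,\frac{\theta_{li}}{s_{li}-\sigma_{li}+\theta_{li}}
\end{equation}
and the $c_{li}$ are non-zero constants that do not depend on $\theta$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lemmaprobe} and~\ref{lemmaground}, we may keep the ground at
rest, and need only solve the equations imposed by the zeros and links.

The two zeros of $x_i$ determine $w_{x_i}$ up to a scalar. Since $-2$ is not
one of these roots, \eqref{eqmoment} shows that the scalar is a non-zero
multiple of $\xi_i$. Each remaining register, taken in the order of the list
above, has its values prescribed at three distinct parameters. This proves
existence and uniqueness.

The value of $w_{y_{li}}$ at $\sigma_{li}$ is a non-zero constant times
$\xi_i$. If $r$ is the parameter of its fixed zero, then
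\[
 w_{y_{li}}(s_{li})
 =\frac{s_{li}-r}{\sigma_{li}-r}\cdot
  \frac{\theta_{li}}{s_{li}-\sigma_{li}+\theta_{li}}\cdot
  w_{y_{li}}(\sigma_{li}).
\]
The value of $w_{z_{li}}$ at the next link, or at the reader, is obtained
from its three prescribed values by Lagrange interpolation. The four
parameters involved are distinct integers, so the coefficients are non-zero
constants. Induction on $i$ gives~\eqref{eqentry}.
\end{proof}

The right-hand side of~\eqref{eqentry} has non-zero derivative in
$\theta_{li}$ and tends to zero with it. So we can obtain every matrix whose
entries are non-zero and sufficiently small.

\section{Expansion cones with a prescribed face}\label{sectface}

For a matrix $A$ with rows indexed by $0,\dots,m$, put
\[
 K(A)=\{\xi\in\R^k:(A\xi)_l\ge0\text{ for }1\le l\le m\}.
\]
Throughout this section we fix a matrix $A^*$ such that
\begin{equation}\label{eqadmissible}
 \text{$A^*$ has no zero entry, and $(A^*\xi)_0>0$ for all
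 $\xi\in K(A^*)\setminus\{0\}$.}
\end{equation}
After scaling by a small positive factor, $A^*$ is given by~\eqref{eqentry}
for some $\theta=\theta^*$.

There are an open neighborhood $\mathcal U$ of $A^*$ and a number $b>0$ such
that
\begin{equation}\label{equniform}
 (A\xi)_0\ge b\,|\xi|\qquad\text{for all $A\in\mathcal U$ and $\xi\in K(A)$.}
\end{equation}
Otherwise a limit of unit vectors would contradict~\eqref{eqadmissible}. Let
$\Theta$ be a closed ball around $\theta^*$, so small that for
$\theta\in\Theta$ we have $0<|\theta_{li}|<\frac12$ and the
matrix~\eqref{eqentry} lies in $\mathcal U$.

\subsection{The motion of a quadric}
Consider the polynomial
\[
 Q(X,Y,Z)=X^2+XZ-Y^2-Y
\]
and its homogeneous part $Q_2=X^2+XZ-Y^2$. Direct substitution gives
\begin{equation}\label{eqquadric}
 Q(\gamma(t))=0,\qquad Q_2\bigl(\gamma(t)-\gamma(s)\bigr)=(t-s)^2(1-ts).
\end{equation}
As for any quadratic polynomial,
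\begin{equation}\label{eqgradient}
\begin{aligned}
 \tfrac12\langle p-q,\ \nabla Q(p)-\nabla Q(q)\rangle&=Q_2(p-q),\\
 \tfrac12\langle p-q,\ \nabla Q(p)+\nabla Q(q)\rangle&=Q(p)-Q(q).
\end{aligned}
\end{equation}
If the joints move with velocity $\frac12\nabla Q$ and the probes with
velocity $-\frac12\nabla Q$, these formulas show that the motion is
expansive. However, it preserves \emph{all} pairs of a joint and a probe. We
release the unwanted pairs by moving the points slightly off the curve.

We change only $Y$-coordinates, using two small parameters $\eps$ and
$\delta$. The joint with parameter $t_j$ goes to the point $q_j$ with
\[
 Q(q_j)=\eps\,h(t_j),\qquad h=h_Lh_R .
\]
The anchors stay where they are. For a probe $a$ with base $\tau$, let $g_a$
be the affine function on $\R^3$ that agrees with $Q$ at the four points
$q_j$, $j\in\tau$. There is one exception: for the reader of $z_{0k}$, we
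increase the prescribed value at that register by $\delta$. The probe goes
to the point $p_a$ with
\[
 Q(p_a)=g_a(p_a).
\]
Since $\partial Q/\partial Y=-1-2t^2\ne0$ on the curve, and $g_a=0$ when
$\eps=\delta=0$, the implicit function theorem provides these points. We get
a configuration $P(\theta,\eps,\delta)$, analytic in all its arguments,
which for $\eps=\delta=0$ is that of Section~\ref{sectlinear}. Each point
depends on at most one coordinate of $\theta$.

Define a motion $u$ of this configuration by
\[
 u_j=\tfrac12\nabla Q(q_j)\ \text{ at joints},\qquad
 u_a=-\tfrac12\nabla Q(p_a)+\nabla g_a\ \text{ at probes}.
\]
We call a pair \emph{idle} if it is neither an edge of $H$ nor an output
pair. In particular, $M$ is idle.

\begin{lemma}\label{lemmadrive}
The motion $u$ preserves $H$ and $o_1,\dots,o_m$, and has strain $-\delta$
on $o_0$. For each sufficiently small $\eps>0$ there is $c>0$ such that, for
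all sufficiently small $\delta\ge0$ and all $\theta\in\Theta$, its strain on
every idle pair is at least $c$.
\end{lemma}

\begin{proof}
By~\eqref{eqgradient}, the strain between two joints is $Q_2(q_i-q_j)$. It
is zero on $L$ and $R$, by~\eqref{eqquadric} and because the anchors have
not moved. Every other pair of joints has $t_it_j<1$, so its strain is
positive at $\eps=0$.

At $\eps=\delta=0$, the strain between probes with parameters $s$ and $s'$
is $(s-s')^2(ss'-1)$, which is positive too.

For a joint $j$ and a probe $a$, the second formula in~\eqref{eqgradient}
gives
\[
 e_{ja}(u)=Q(q_j)-Q(p_a)-\bigl(g_a(q_j)-g_a(p_a)\bigr)=Q(q_j)-g_a(q_j).
\]
For $j$ in the base $\tau$ of $a$, this has the stated value. Let
$j\notin\tau$ and $\delta=0$. As $\eps\to0$, the function
$t\mapsto g_a(\gamma(t))/\eps$ tends to the polynomial of degree at most
three that interpolates $h$ at the parameters of $\tau$. Since $h$ is monic
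of degree four,
\[
 \lim_{\eps\to0}\ \frac{e_{ja}(u)}{\eps}=\prod_{i\in\tau}(t_j-t_i),
\]
and this is positive by~\eqref{eqeven}. Note that $e_{ja}(u)$ does not
depend on $\theta$.

Hence, for small $\eps>0$ and $\delta=0$, all idle strains are positive
throughout the compact set $\Theta$. Continuity in $\delta$ finishes the
proof.
\end{proof}

\subsection{Cutting off a face}
Consider $H\cup\{M\}$ together with the input pairs. By~\eqref{eqcount}
these are $N$ pairs, and by Lemma~\ref{lemmamatrix} their strains are linear
coordinates on the motions of $P(\theta,0,0)$. They remain coordinates for
small $\eps$ and $\delta$. So the motions $v(\xi)$ of
Lemma~\ref{lemmamatrix} are still defined, and their output strains are
given by a matrix $A(\theta,\eps,\delta)$. This matrix is analytic in all
its arguments and reduces to~\eqref{eqentry} at $\eps=\delta=0$.

Now add $o_0$ to the graph, and write $H_0=H\cup\{o_0\}$. The motion $u$
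shortens $o_0$ only very slowly. To compensate for the expansion of $o_0$
under $v(\xi)$ we therefore need a very large multiple of $u$, and this
multiple expands all idle pairs.

\begin{proposition}\label{propface}
Choose $\eps>0$ sufficiently small, and then $\delta>0$ sufficiently small.
Write $P(\theta)$ and $A(\theta)$ for the configuration and the matrix. For
all $\theta\in\Theta$:
\begin{enumerate}
\item $P(\theta)$ is cyclic, with an order type independent of $\theta$.
\item There is a linear bijection $\Phi$ from $\R^k$ to the motions of
$P(\theta)$ that preserve $H_0$, such that $\Phi(\xi)$ has strain
$(A(\theta)\xi)_l$ on $o_l$ for $1\le l\le m$.
\item If $\xi\in K(A(\theta))$ and $\xi\ne0$, then $\Phi(\xi)$ has positive
strain on every idle pair.
\end{enumerate}
Moreover, $A(\theta^\circ)=A^*$ at an interior point $\theta^\circ$ of
$\Theta$, which tends to $\theta^*$ as $\eps,\delta\to0$.
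\end{proposition}

\begin{proof}
Part (1) holds because $\Theta$ is compact and connected, and the parameters
of the points remain distinct on it. The Jacobian of
$\theta\mapsto A(\theta,0,0)$ is diagonal and non-singular, so the last
assertion follows from the implicit function theorem. We may also assume
that $A(\theta)\in\mathcal U$ on all of $\Theta$.

Since $u$ preserves $H$ and has positive strain on $M$, each motion
preserving $H$ is uniquely of the form $\mu u+v(\xi)$. Its strain on $o_0$
is $(A(\theta)\xi)_0-\mu\delta$. Hence (2) holds with
\[
 \Phi(\xi)=\frac{(A(\theta)\xi)_0}{\delta}\,u+v(\xi).
\]

By compactness, the strains of $v(\xi)$ are at most $B|\xi|$ in absolute
value, with $B$ independent of $\theta$, $\eps$ and $\delta$. Let
$\xi\in K(A(\theta))$. By~\eqref{equniform} and Lemma~\ref{lemmadrive},
every idle strain of $\Phi(\xi)$ is at least
\[
 \Bigl(\frac{bc}{\delta}-B\Bigr)|\xi| .
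\]
The constant $c$ does not depend on $\delta$, so we may take $\delta<bc/B$.
This gives (3).
\end{proof}

\begin{theorem}[\bf Universality of expansion cones]\label{theoremuniversal}
Let $d\ge3$, and let $K$ be a pointed polyhedral cone of dimension $k\ge1$
with $m$ facets. There is a cyclic configuration $P$ of $O(km)+d$ points in
$\R^d$ such that a face of $C(P)$ is linearly isomorphic to $K$.
\end{theorem}

\begin{proof}
Write $K=\{\ell_1\ge0,\dots,\ell_m\ge0\}$ in its linear span, and put
$\ell_0=\ell_1+\dots+\ell_m$. Since $K$ is pointed, $\ell_0$ is positive on
$K\setminus\{0\}$. In a generic basis, the matrix $A^*$ with rows
$\ell_0,\dots,\ell_m$ satisfies~\eqref{eqadmissible}.

Apply Proposition~\ref{propface} at $\theta^\circ$. By (2) and (3), the
motion $\Phi(\xi)$ is expansive if and only if $\xi\in K$. So $\Phi$ maps
$K$ onto the face of expansive motions that preserve $H_0$. This is the case
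$d=3$.

For larger $d$, apply Lemma~\ref{lemmacone} $d-3$ times, with apex
parameters $-3,-4,\dots$. When $\eps=\delta=0$ the resulting points are
distinct points of $\gamma_d$, so they form a cyclic configuration when
$\eps$ and $\delta$ are small.
\end{proof}

\begin{corollary}
There is a cyclic configuration in $\R^3$ whose expansion cone is not
combinatorially equivalent to the expansion cone of any configuration with
rational coordinates.
\end{corollary}

\begin{proof}
Every face of the expansion cone of a rational configuration is a rational
cone. Take for $K$ the cone over Perles's polytope, which has no rational
realization~\cite[Section~5.5]{Gru}.
\end{proof}

\section{No finite list of tests determines a perturbation}\label{secttests}

A \emph{test} is a real polynomial in the coordinates of a fixed number of
points of $\R^d$. Two configurations of $n$ points \emph{agree} on a test if
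it has the same sign, positive, negative or zero, on every two corresponding
tuples of their points. Having the same order type means agreeing on the
orientation test. Other examples are the in-sphere test, the comparison of
two distances, and the determinant that vanishes when an octahedron is
infinitesimally flexible.

To defeat a given list of tests, we make the expansion cone change at a wall
whose equation involves more points than any one test can examine.

\begin{theorem}[\bf No description by finitely many tests]\label{theoremtests}
Let $d\ge3$ and let $\Pi$ be a finite list of tests. There are cyclic
configurations $P,P'$ in $\R^d$, with the same order type, that agree on
every test of $\Pi$ and satisfy
\[
 \T_f(P)\ne\T_{f'}(P')
\]
for all simple perturbations $f$ of $P$ and $f'$ of $P'$.
\end{theorem}

\begin{proof}
We begin with $d=3$. Suppose that each test involves at most $r$ points.
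Choose $k\ge2$ with $k^2>r$, and put $m=k+1$. Take independent linear forms
$\ell_1,\dots,\ell_{k-1},\ell_{k+1}$ on $\R^k$, and let
\[
 \ell_k=\ell_1+\dots+\ell_{k-1},\qquad \ell_0=\ell_k+\ell_{k+1}.
\]
Let $\xi^*$ span the common kernel of $\ell_1,\dots,\ell_{k-1}$. In a
generic basis, $\xi^*$ has no zero coordinate and the matrix $A^*$ with rows
$\ell_0,\dots,\ell_{k+1}$ satisfies~\eqref{eqadmissible}. We use the family
of Proposition~\ref{propface} for this matrix.

Let $D(\theta)$ be the determinant of rows $1,\dots,k$ of $A(\theta)$. In
$A^*$ these rows form a matrix of rank $k-1$, whose right and left kernels
are spanned by $\xi^*$ and $(1,\dots,1,-1)$. Its adjugate is a non-zero
multiple of the outer product of these two vectors, so none of its cofactors
is zero. By~\eqref{eqentry},
\begin{equation}\label{eqwall}
 \frac{\partial D}{\partial\theta_{li}}\ne0\qquad(1\le l,i\le k)
\end{equation}
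at $\theta^*$ when $\eps=\delta=0$. Fix $\eps$ and $\delta$ as in the
proposition, small enough that~\eqref{eqwall} holds at $\theta^\circ$. Near
$\theta^\circ$, the set $S=\{D=0\}$ is a smooth hypersurface through that
point. Its projection along any of the $k^2$ coordinates in~\eqref{eqwall}
is an open map.

Evaluate a test on a tuple of points of $P(\theta)$. The result is an
analytic function $F(\theta)$ that depends on at most $r$ coordinates of
$\theta$. It is therefore independent of one of the coordinates
in~\eqref{eqwall}. If $F$ vanishes on a non-empty open piece of $S$ near
$\theta^\circ$, then it vanishes on an open subset of $\Theta$, and hence
identically. There are only finitely many functions $F$. So, arbitrarily
close to $\theta^\circ$, there is a point $\bar\theta\in S$ at which each of
them is non-zero, unless it is identically zero. All the configurations
$P(\theta)$ with $\theta$ near $\bar\theta$ agree on $\Pi$.

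For $\theta$ near $\theta^\circ$, the rows $1,\dots,k-1,k+1$ of $A(\theta)$
have a non-zero determinant $D_1(\theta)$. Define $\xi(\theta)$ by
\[
 (A(\theta)\xi)_l=0\quad(1\le l<k),\qquad (A(\theta)\xi)_{k+1}=1 .
\]
Expressing row $k$ in terms of these rows gives
$(A(\theta)\xi)_k=D(\theta)/D_1(\theta)$. Let
\[
 G=H_0\cup\{o_1,\dots,o_{k-1}\}.
\]
By~\eqref{eqcount}, $G$ has $N-1$ edges. By
Proposition~\ref{propface}(2), the motions preserving $G$ are the multiples
of $\Phi(\xi(\theta))$.

If $D/D_1>0$, this motion has positive strain on $o_k$ and $o_{k+1}$, and on
all idle pairs by Proposition~\ref{propface}(3). If $D/D_1<0$, its strains
on $o_k$ and $o_{k+1}$ have opposite signs. By~\eqref{eqwall}, both signs of
$D/D_1$ occur in every neighborhood of $\bar\theta$. Let $P$ and $P'$ be
configurations of the first and second kind there. By
Lemma~\ref{lemmaparity}, $G$ is contained in an odd number of graphs of
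$\T_f(P)$ and in an even number of graphs of $\T_{f'}(P')$.

For $d>3$, lift the whole family as in the proof of
Theorem~\ref{theoremuniversal} before choosing $\bar\theta$. Each point is
still an analytic function of at most one coordinate of $\theta$, so
$\bar\theta$ can be chosen in the same way. Add to $G$ all pairs containing
an apex. By Lemma~\ref{lemmacone}, the same two cases of
Lemma~\ref{lemmaparity} apply.
\end{proof}

In the plane, the graphs of $\T_f(P)$ are the maximal graphs avoiding two
patterns on four points: two crossing edges, and three edges at a vertex
that do not lie in a half-plane. In general, call a \emph{pattern} a finite
graph together with a semialgebraic condition on the positions of its
vertices.

\begin{corollary}
Let $d\ge3$. There is no finite list of patterns such that every cyclic
configuration $P$ in $\R^d$ has a simple perturbation $f$ for which
$\T_f(P)$ is the set of maximal graphs on $P$ avoiding those patterns.
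\end{corollary}

\begin{proof}
Apply Theorem~\ref{theoremtests} to the polynomials that define the
patterns. The same graphs avoid the patterns on $P$ and on $P'$.
\end{proof}

\section{Open Problems}\label{sectopen}

\subsection{Points exactly on the moment curve}
Our configurations can be taken arbitrarily close to the moment curve, but
we had to leave it in order to release the idle pairs. On the curve itself,
the inequalities of the cone have the simple form~\eqref{eqmoment}.

\begin{open}
Is every pointed polyhedral cone a face of the expansion cone of a finite
subset of $\gamma_3$?
\end{open}

\subsection{Necessary conditions}
Theorem~\ref{theoremtests} excludes a characterization of the vertices by
patterns. It does not prevent all the vertices from sharing some useful
property.

\begin{open}
Does every configuration in general position in $\R^3$ have a simple
perturbation $f$ such that, in each graph of $\T_f(P)$, the edges at every
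point lie in a half-space through that point?
\end{open}

\subsection{Which graphs come from expansive motions?}
We have shown that every cone occurs as a face for some placement of the
points. We have not described all the placements that produce a given face.

\begin{open}
Given a graph $G$, how hard is it to decide whether some configuration in
general position in $\R^3$ has an expansive motion whose pairs of zero
strain are exactly the edges of $G$?
\end{open}

\end{document}
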